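\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,cite}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{corollary}{Corollary}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}

\title{Existence and breakdown of metrics for time-dependent non-Hermitian quadratic systems from point transformations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the reach of complex point transformations as a source of metric operators. First we introduce a matrix-valued time, which removes all algebraic relations between the coefficient functions of the target Hamiltonian. For quadratic Hamiltonians in any dimension, two Riccati solutions of opposite sign then give an invariant, a bounded Dyson map and a metric in closed form. Next we find a necessary and sufficient condition for the Swanson model with arbitrary complex time-dependent coefficients to possess a metric, assuming nothing about the form or boundedness of that metric. Outside an explicit exceptional set, a metric exists precisely when the point transformation provides one. For constant coefficients this yields an exact time beyond which no metric exists. Finally we show that this completeness is special to one dimension, by constructing a two-mode system that has a bounded metric and a dense set of solutions, but no Gaussian solution.
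\end{abstract}

\section{Introduction}

Point transformations entered quantum mechanics with the work of DeWitt \cite{DeWitt} and have become a standard way of relating time-dependent oscillators to static ones \cite{Aldaya,ZR1,GN}. Fring and Tenney \cite{FT1} showed that their complex versions produce Lewis-Riesenfeld invariants \cite{LR} for non-Hermitian Hamiltonians, and from these Dyson maps and metric operators. They treated the Swanson model \cite{Swanson} and an oscillator with a complex linear term, and later a pair of coupled oscillators \cite{FT2}. In each case the coefficient functions of the target are tied to each other or to the solution of an auxiliary equation. Related results include a treatment of the Swanson model with real coefficients \cite{ZR2}, constructions from an Ansatz for the metric \cite{FM,Maamache}, and bounded Dyson maps for a spin-boson model \cite{FR}.

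These works fix the form of the Dyson map in advance. When the resulting auxiliary equations become singular, one cannot tell whether the Ansatz has failed or whether there is no metric at all. The question is a real one, since Gaussian wave packets of the Swanson model can leave the Hilbert space in finite time even when the spectrum is real \cite{GKRS}. Here we answer it completely for the general time-dependent Swanson model. We also extend the construction of \cite{FT1,FT2} to all quadratic Hamiltonians in any dimension, and show that from two dimensions onwards metrics can survive all Gaussian solutions.

The constructive part rests on known ingredients: the quantum Arnold transformation \cite{Aldaya}, the propagation of Gaussian and Hagedorn wave packets by complex classical flows \cite{GS,LST}, and the expansion of a metric in a biorthogonal system \cite{Mostafazadeh}. The main new results are Theorems \ref{T2} and \ref{T3}. The first is related to Hardy's uncertainty principle \cite{Hardy,BDJ}, whose extension to dissipative quadratic evolutions was recently obtained in \cite{CGM}. That principle compares two times, whereas our criterion involves a whole interval and allows gain as well as loss. The second uses the description of quadratic evolutions by moving weights in Bargmann space, as in \cite{AV}.

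The paper has the following layout. Section 2 defines what we mean by a metric and states the results. In section 3 we point transform the free particle with a matrix-valued time, and in section 4 we derive the invariant, Dyson map and metric for a general quadratic target. Section 5 is devoted to the Swanson model and section 6 to the two-mode system. We conclude in section 7.

\section{Metric operators from point transformations}

We set $\hbar=1$, fix a time interval $J=[0,T]$ and take as target Hamiltonian on $L^2(\R^N)$
\begin{equation}\label{H}
H(t)=\tfrac12\,p\cdot Ap+\tfrac12\,(p\cdot Bx+x\cdot B^Tp)+\tfrac12\,x\cdot Cx+b\cdot p+c\cdot x+d .
\end{equation}
All coefficients are continuous complex functions of $t$, the matrices $A$ and $C$ are symmetric, and the dot denotes the bilinear product. We consider the time-dependent Schr\"odinger equation (TDSE) together with its adjoint,
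\begin{equation}\label{TDSE}
i\partial_t\phi=H\phi,\qquad i\partial_t\psi=H^\dagger\psi .
\end{equation}
A \emph{solution} $\phi$, or an \emph{adjoint solution} $\psi$, is a continuous map $J\to L^2$ that obeys the respective equation in the sense of distributions. We call it \emph{smooth} if it is a $C^1$ map into the Schwartz space. If one of $\phi$, $\psi$ is smooth, the product rule gives
\begin{equation}\label{cons}
\partial_t\langle\psi(t)|\phi(t)\rangle=0 .
\end{equation}

The time-dependent Dyson and quasi-Hermiticity equations are
\begin{equation}\label{Dyson}
i\partial_t\eta=h\eta-\eta H,\qquad i\partial_t\rho=H^\dagger\rho-\rho H,
\end{equation}
with $h=h^\dagger$ and $\rho=\eta^\dagger\eta$. The second equation says that $\rho$ maps solutions to adjoint solutions, and the inner product $\langle\cdot|\rho\,\cdot\rangle$ used in \cite{FT1} requires the states to lie in the domain of $\rho$. We therefore call a family of positive injective operators $\rho(t)$, possibly unbounded, a \emph{metric} on $J$ if there is at least one non-zero solution $\phi$ in its domain for which $\rho\phi$ is an adjoint solution. We call the metric \emph{regular} if it is bounded, maps every solution to an adjoint solution, and the values of the smooth solutions are dense in $L^2$ at each time. We shall prove non-existence for the weak notion and existence for the strong one.

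\begin{lemma}\label{L1}
Let $\phi_n$ and $\psi_n$ be countable families of smooth solutions and smooth adjoint solutions, each spanning a dense subspace at every time. If $c_n>0$ and $\sum_nc_n\sup_t\|\psi_n\|^2<\infty$, then $\rho=\sum_nc_n|\psi_n\rangle\langle\psi_n|$ is a regular metric.
\end{lemma}

Indeed, $\rho$ is bounded and positive, and it is injective by density. For any solution $\phi$ the numbers $\langle\psi_n|\phi\rangle$ are constant by (\ref{cons}), so that $\rho\phi$ is a uniformly convergent sum of adjoint solutions.

Our criteria refer only to the linearized classical equations and the associated Riccati equation for $Z=PQ^{-1}$,
\begin{gather}
\dot Q=BQ+AP,\qquad \dot P=-CQ-B^TP, \label{lin}\\
\dot Z+ZAZ+ZB+B^TZ+C=0,\qquad Z=Z^T. \label{Ric}
\end{gather}
We write $S(t)$ for the fundamental matrix of (\ref{lin}) with $S(0)=1$, and introduce the condition
\begin{equation*}
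\text{(R)}\qquad\text{equation (\ref{Ric}) has solutions $Z_\pm$ on $J$ with $\im Z_+>0$ and $\im Z_-<0$.}
\end{equation*}

\begin{theorem}\label{T1}
Let $N$ be arbitrary and assume \emph{(R)}. Then a point transformation gives a complete biorthonormal system of smooth solutions and adjoint solutions, the invariant \emph{(\ref{IH})}, the bounded Dyson map \emph{(\ref{eta})} and the regular metric \emph{(\ref{rho})}. Condition \emph{(R)} holds for small $T$. It holds for every $T$ if the imaginary part of the quadratic terms in \emph{(\ref{H})} is semidefinite with a fixed sign.
\end{theorem}

For $N=1$ and $b=c=0$, the Hamiltonian (\ref{H}) is the Swanson model
\begin{equation}\label{Sw}
H_S=\omega(t)\big(a^\dagger a+\tfrac12\big)+\alpha(t)a^2+\beta(t)a^{\dagger2}+d(t),\qquad a=(x+ip)/\sqrt2,
\end{equation}
with $A=\omega-\alpha-\beta$, $B=i(\alpha-\beta)$ and $C=\omega+\alpha+\beta$.

\begin{theorem}\label{T2}
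For $H_S$ with arbitrary continuous complex coefficients the following are equivalent.
\begin{enumerate}
\item[(i)] Both equations in \emph{(\ref{TDSE})} have a non-zero solution on $J$.
\item[(ii)] There is a metric on $J$.
\item[(iii)] There is a regular metric on $J$.
\item[(iv)] The system \emph{(\ref{lin})} has two independent solutions with $\im(\bar QP)\geq0$ on $J$, and two independent solutions with $\im(\bar QP)\leq0$ on $J$.
\end{enumerate}
If $S(t)S(s)^{-1}$ is not purely imaginary for any $s,t\in J$, they are also equivalent to \emph{(R)}.
\end{theorem}

\begin{theorem}\label{T3}
For every $N\geq2$ there is a Hamiltonian \emph{(\ref{H})} with smooth coefficients and $b=c=0$ that has a regular metric on $J$, although \emph{(\ref{Ric})} has no solution with $\im Z\geq0$ on $J$ and none with $\im Z\leq0$ on $J$.
\end{theorem}

\section{Point transforming the reference Hamiltonians}

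As reference system we take the commuting time-independent Hamiltonians $\frac12\Pi_j\Pi_k$, where $\Pi=-i\nabla_\chi$, and give each its own time. The times form a symmetric matrix $\tau$, and the reference TDSE is
\begin{equation}\label{ref}
i\,d_\tau\Psi(\chi,\tau)=\tfrac12\,\Pi\cdot d\tau\,\Pi\,\Psi(\chi,\tau).
\end{equation}
Since $\chi$ and $\tau$ will be complex, we use only entire solutions, namely $1$, $\chi_j$ and
\begin{equation}\label{plane}
\Psi_z=\exp\big(z\cdot\chi+\tfrac i2\,z\cdot\tau z\big),\qquad z\in\C^N .
\end{equation}

Let $Z$ solve (\ref{Ric}) and let $Q$ be an invertible solution of $\dot Q=(B+AZ)Q$. Let $(x_c,p_c)$ be a trajectory of the complex classical Hamiltonian $H_{cl}$ corresponding to (\ref{H}). With $y=x-x_c$, the function
\begin{equation}
\Theta=\int_0^t\big(p_c\cdot\dot x_c-H_{cl}(x_c,p_c)\big)dt'+p_c\cdot y+\tfrac12\,y\cdot Zy
\end{equation}
satisfies $\partial_t\Theta+H_{cl}(x,\nabla\Theta)=0$, as one sees by comparing powers of $y$. Substituting $\phi=e^{i\Theta}u$ into the TDSE therefore leaves
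\begin{equation}
i\partial_tu=\tfrac12\,p\cdot Ap\,u+\big(\dot x_c+(B+AZ)y\big)\cdot p\,u-\tfrac i2\tr(B+AZ)\,u .
\end{equation}
The second term on the right is removed by passing to $\chi=Q^{-1}y$, and the third by a factor $(\det Q)^{-1/2}$. Hence the point transformation
\begin{equation}\label{Gamma}
\Gamma:\qquad\chi=Q^{-1}y,\qquad\dot\tau=Q^{-1}AQ^{-T},\qquad\phi=(\det Q)^{-1/2}e^{i\Theta}\,\Psi(\chi,\tau)
\end{equation}
maps solutions of (\ref{ref}) to solutions of the target TDSE. A single scalar time would require $Q^{-1}AQ^{-T}$ to be proportional to a constant matrix. No such requirement arises here.

\section{The general quadratic Hamiltonian as target}

\subsection{Point transformations $\Gamma_\pm$ and biorthonormal solutions}

We assume (R), label the quantities of section 3 by $\pm$, and use the same trajectory $(x_c,p_c)$ for both signs. The symmetric matrix $\Lambda=-i(Z_+-Z_-)$ has positive definite real part and is thus invertible. The Wronskian $Q_-^T\Lambda Q_+$ is constant by (\ref{lin}), and we normalize it to $1$. Differentiation then shows that the times can be chosen as
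\begin{equation}
\tau_+=iQ_+^{-1}Q_-,\qquad\tau_-=-iQ_-^{-1}Q_+ .
\end{equation}
We apply $\Gamma_+$ to (\ref{plane}). We do the same for $H^\dagger$, whose Riccati equation is solved by $\bar Z_-$, and take the complex conjugate of the result. This gives
\begin{align}
f_z&=(2\pi)^{-N/4}(\det Q_+)^{-1/2}\exp\big(i\Theta_++z\cdot Q_+^{-1}y-\tfrac12\,z\cdot Q_+^{-1}Q_-z\big)=:\sum_n\phi_n\frac{z^n}{\sqrt{n!}},\\
g_w&=(2\pi)^{-N/4}(\det Q_-)^{-1/2}\exp\big(-i\Theta_-+w\cdot Q_-^{-1}y-\tfrac12\,w\cdot Q_-^{-1}Q_+w\big)=:\sum_n\bar\psi_n\frac{w^n}{\sqrt{n!}},
\end{align}
with multi-indices $n$. By (R), the $\phi_n$ are smooth solutions and the $\psi_n$ are smooth adjoint solutions. Each family spans all polynomial multiples of a decaying Gaussian, and these are dense in $L^2$.

We have $i\Theta_+-i\Theta_-=-\frac12y\cdot\Lambda y$. For $m=Q_+^{-T}z+Q_-^{-T}w$, the normalization of the Wronskian gives
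\[
m\cdot\Lambda^{-1}m=z\cdot Q_+^{-1}Q_-z+2\,w\cdot z+w\cdot Q_-^{-1}Q_+w .
\]
A Gaussian integration thus yields, for a suitable sign of $(\det Q_-)^{-1/2}$,
\begin{equation}
\int g_wf_z\,dx=e^{w\cdot z},\qquad\text{that is}\qquad\langle\psi_n|\phi_{n'}\rangle=\delta_{nn'} .
\end{equation}

\subsection{Non-Hermitian invariants from $\Gamma_+$}

The reference system has the first integrals $i\Pi$ and $\chi-\tau\Pi$, which act on $\Psi_z$ as $z$ and $\nabla_z$. Their images under $\Gamma_+$ are
\begin{equation}
\mathfrak a=iQ_+^T(p-p_c-Z_+y),\qquad\mathfrak b=-iQ_-^T(p-p_c-Z_-y).
\end{equation}
These operators are invariants. They are the symplectic products of the solutions $(Q_\pm,Z_\pm Q_\pm)$ of (\ref{lin}) with $(y,p-p_c)$, whose Heisenberg equations are again (\ref{lin}). From $\mathfrak af_z=zf_z$ and $\mathfrak bf_z=\nabla_zf_z$ we obtain, for any $\omega_j>0$,
\begin{equation}\label{IH}
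I_H=\sum_j\omega_j\big(\mathfrak b_j\mathfrak a_j+\tfrac12\big),\qquad I_H\phi_n=E_n\phi_n,\qquad E_n=\sum_j\omega_j\big(n_j+\tfrac12\big).
\end{equation}
Biorthonormality and density imply $I_H^\dagger\psi_n=E_n\psi_n$.

\subsection{Bounded Dyson map and metric operator}

Uniformly on $J$ we have $\|g_w\|\leq\text{const}\;e^{k|w|^2}$ for some $k>0$. Cauchy's estimates then give $\|\psi_n\|\leq\text{const}\,(2ek)^{|n|/2}$. Let $|n\rangle$ be the eigenstates of the Hermitian oscillator $h=\sum_j\omega_j(a_j^\dagger a_j+\frac12)$. For small $\lambda>0$ the series
\begin{equation}\label{eta}
\eta(t)=\sum_n\lambda^{|n|}e^{-iE_nt}\,|n\rangle\langle\psi_n(t)|
\end{equation}
converges geometrically in norm. The operator $\eta$ is injective, and its range contains every $|n\rangle$. On Schwartz functions we verify term by term that $\eta I_H=h\eta$ and that the Dyson equation in (\ref{Dyson}) holds. Other Hermitian counterparts follow by multiplying $\eta$ from the left with time-dependent unitary operators. The inverse of $\eta$ is unbounded.

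By Lemma \ref{L1}, $\rho=\eta^\dagger\eta$ is a regular metric. Its kernel is the Gaussian integral $\pi^{-N}\int\overline{g_{\lambda w}(x)}\,g_{\lambda w}(x')\,e^{-|w|^2}d^{2N}w$. We put
\[
R=\lambda^2Q_-^{-1}Q_+,\qquad X=(1-R\bar R)^{-1},\qquad\xi=\lambda Q_-^{-1}(x-x_c),\qquad\xi'=\lambda Q_-^{-1}(x'-x_c),
\]
and take $\lambda$ so small that $\|R\|<1$. The integral is then
\begin{equation}\label{rho}
\rho(x,x';t)=\overline{g_0(x)}\,g_0(x')\,(\det X)^{1/2}\exp\big(\bar\xi\cdot X\xi'-\tfrac12\,\xi'\cdot\bar RX\xi'-\tfrac12\,\bar\xi\cdot XR\,\bar\xi\big).
\end{equation}

It remains to see when (R) holds. For small $T$ it follows by continuity from $Z_\pm(0)=\pm i$. Moreover, any vector solution $v=(Q,P)$ of (\ref{lin}) obeys
\begin{equation}
\frac d{dt}\im(Q^\dagger P)=-v^\dagger\im\begin{pmatrix}C&B^T\\B&A\end{pmatrix}v .
\end{equation}
If the matrix on the right has non-positive imaginary part throughout $J$, we integrate forwards from $Z_+(0)=i$ and backwards from $Z_-(T)=-i$. The form $\im(Q^\dagger P)$ stays definite along both matrix solutions, so $Q$ stays invertible and (R) follows. For the opposite sign we exchange the end points. This proves Theorem \ref{T1}. In particular, the oscillator with complex linear term of \cite{FT1} has a regular metric on every $J$, with no relation between its mass, frequency and force.

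\section{The Swanson model with arbitrary coefficients as target}

We now prove Theorem \ref{T2}. A scalar factor in the wave function removes $d$. The implications (iii)$\Rightarrow$(ii)$\Rightarrow$(i) are immediate, so we need to show (iv)$\Rightarrow$(iii), (i)$\Rightarrow$(iv) and the last statement.

\subsection{Point transformations and moving discs}

For $v\in\C^2$ we write $(Q,P)=S(t)v$ and define the Hermitian form
\begin{equation}
q_t(v)=2\im(\bar QP)=v^\dagger S(t)^\dagger\sigma_2S(t)\,v ,
\end{equation}
where $\sigma_2$ is the Pauli matrix. We identify $q_t$ with its matrix, which has determinant $-1$. On the Riemann sphere $\C P^1$ of rays $v$, the circle $\Sigma_t=\{q_t=0\}$ separates two open discs $D_t^\pm=\{\pm q_t>0\}$. We set
\begin{equation}
K^\pm=\bigcap_{t\in J}\overline{D^\pm_t}.
\end{equation}
Condition (iv) says that $K^+$ and $K^-$ contain at least two points each. Condition (R) says that the open discs $D_t^+$ have a common point, and likewise the $D^-_t$. For $U=S(t)S(s)^{-1}$ we have $\sigma_2U^\dagger\sigma_2=\bar U^{-1}$, so that
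\begin{equation}\label{anti}
q_s^{-1}q_t=S(s)^{-1}\,\bar U^{-1}U\,S(s).
\end{equation}
Thus $U$ is purely imaginary if and only if $q_t=-q_s$.

\begin{lemma}\label{L2}
Condition \emph{(R)} holds if and only if every convex combination of the $q_t$, $t\in J$, is indefinite.
\end{lemma}

Necessity is clear. For sufficiency we separate the compact convex hull of the $q_t$ from the negative and from the positive semidefinite cone. This gives non-zero matrices $X_\pm\geq0$ with $\pm\tr(q_tX_\pm)>0$ on $J$. Let $\lambda\geq0$ be maximal such that $X=X_+-\lambda X_-\geq0$. Then $X$ is singular and $\tr(q_tX)>0$, so $X=vv^\dagger$ with $q_t(v)>0$ on $J$. The other sign is treated in the same way.

The transformation (\ref{Gamma}), with $x_c=p_c=0$, maps $\Psi=\chi^j$ to
\begin{equation}\label{G}
G^j_v=Q^{-\mu}x^je^{iPx^2/(2Q)},\qquad j=0,1,\qquad\mu=j+\tfrac12 .
\end{equation}
This is a smooth solution as long as $v\in D_t^+$. Likewise, the complex conjugate of
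\begin{equation}
\tilde G_v^j=Q^{-\mu}x^je^{-iPx^2/(2Q)}
\end{equation}
is a smooth adjoint solution as long as $v\in D^-_t$. In both cases the squared norm is a constant times $|q_t(v)|^{-\mu}$.

We shall also use a completeness property. Suppose that $f\in L^2$ is orthogonal to $x^je^{iZx^2/2}$ for $j=0,1$ and for a set of $Z$ that accumulates in the upper half-plane. By analyticity this holds for all such $Z$. Differentiating in $Z$ shows that $f$ is orthogonal to all polynomial multiples of a Gaussian, and hence $f=0$.

\subsection{Metric operators from superpositions of point transformations}

Assume (iv), take independent $v_1,v_2\in K^+$ and put $v=v_1+\zeta v_2$. Then
\[
q_t(v)=q_t(v_1)+2\re(\gamma_t\zeta)+q_t(v_2)|\zeta|^2\geq2\re(\gamma_t\zeta),
\]
and $\gamma_t\neq0$ because $q_t$ has negative determinant. Choose a continuous $\theta(t)$ with $\gamma_te^{i\theta(t)}>0$ and write $\zeta=e^u$. In the region $|\im u-\theta(t)|\leq\pi/4$ we have $q_t(v)\geq\text{const}\,|\zeta|$, and $|Q|,|P|\leq\text{const}\,(1+|\zeta|)$. It follows that $|Q|^{-1}$, $|P/Q|$ and $1/\im(P/Q)$ grow at most exponentially in $|u|$. The same is then true of every Schwartz seminorm of $G^j_v$ and of its time derivative. As the region is simply connected in $(t,u)$, we can fix a branch of $Q^{1/2}$ and define
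\begin{equation}
\phi_{j,n}(t)=\int_{\im u=\theta(t)}u^ne^{-u^2}\,G^j_{v_1+e^uv_2}(t)\,du,\qquad j=0,1,\quad n=0,1,2,\dots
\end{equation}
By Cauchy's theorem the contour may be kept fixed under small changes of $t$. Hence the $\phi_{j,n}$ are smooth solutions on all of $J$.

If $f$ is orthogonal to all $\phi_{j,n}(t)$, then $e^{-u^2}\langle f|G_v^j\rangle$ has Gaussian decay and vanishing moments along the contour. It therefore vanishes there, and $f=0$ by completeness. The same construction with $K^-$ gives adjoint solutions with dense span, and Lemma \ref{L1} yields (iii).

\subsection{Holomorphic first integrals}

From now on we assume (i), with non-zero $\phi$ and $\psi$. Even and odd wave functions can be represented by holomorphic functions of the width of a Gaussian, see \cite{Folland}. We use this in the form
\begin{equation}
F_t^+(v)=\langle\psi(t)|G^j_v(t)\rangle^2\quad\text{on }D_t^+,\qquad F_t^-(v)=\Big(\int\tilde G_v^j(t)\,\phi(t)\,dx\Big)^2\quad\text{on }D_t^- .
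\end{equation}
The squares remove the sign ambiguity of $Q^{1/2}$. These functions have three properties:
\begin{enumerate}
\item[(a)] They are holomorphic and homogeneous of degree $-2\mu$ in $v$.
\item[(b)] By (\ref{cons}), $F_t^\pm(v)$ does not depend on $t$ as long as $v$ stays in $D_t^\pm$.
\item[(c)] By the Cauchy-Schwarz inequality, $|F^\pm_t(v)|\leq\text{const}\,|q_t(v)|^{-\mu}$ uniformly on $J$.
\end{enumerate}
By completeness we can choose $j$, separately for each sign, so that $F^\pm_t\not\equiv0$ at one time. By (a) and (b) this then holds at all times.

We say that $F_s^\pm$ and $F_t^\pm$ \emph{agree} if they are equal on $D_s^\pm\cap D_t^\pm$. A non-empty intersection of two discs on the sphere is connected, so it suffices to check equality on a small open subset. In particular, the functions at nearby times agree by (b).

\begin{lemma}\label{L3}
Let $q$ be an indefinite Hermitian form on $\C^2$ and $\mu\in\{\frac12,\frac32\}$. Let $F$ be homogeneous of degree $-2\mu$ and holomorphic away from at most two points of $\C P^1$. If $|F|\leq\mathrm{const}\,|q|^{-\mu}$, then $F=0$.
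\end{lemma}

Exceptional points with $q\neq0$ are removable. We may therefore choose a basis such that $q(v_1+\zeta v_2)=\im\zeta$ and $F(v_1+\zeta v_2)$ is holomorphic for $\zeta\neq0$. Suppose $F\neq0$, and let $M(u)$ be the mean of $\log|F|$ over the circle $|\zeta|=e^u$. By Jensen's formula $M$ is convex and piecewise linear with integer slopes. Since $\log|\sin\vartheta|$ is integrable, the bound on $F$ shows that $M(u)+\mu u$ is bounded above on $\R$. A convex function with this property is constant. Hence $M$ has slope $-\mu$, which is not an integer, and the lemma follows.

\subsection{Necessity of the criterion}

We call an interval $[0,T']$ \emph{consistent} if $F_s^\pm$ and $F^\pm_t$ agree for all $s,t\leq T'$ and both signs. They then combine into single non-zero functions $F^\pm$, holomorphic outside $K^\mp$, where $K^\pm$ are now formed with the interval $[0,T']$. We claim:
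\begin{quote}
$(*)$ On a consistent interval, every semidefinite convex combination of the $q_t$ is zero. If such a combination exists, then $K^+$ and $K^-$ have at least three points each.
\end{quote}
By symmetry we may suppose that $q=\sum_i\lambda_iq_{t_i}\leq0$, with $\lambda_i>0$ and $\sum_i\lambda_i=1$. Then
\[
\max_i\big(-q_{t_i}(v)\big)\geq\lambda_1|q_{t_1}(v)| .
\]
This is evident when $q_{t_1}(v)\leq0$, and otherwise follows from $-\sum_{i>1}\lambda_iq_{t_i}\geq\lambda_1q_{t_1}$. By (c) we get $|F^-|\leq\text{const}\,|q_{t_1}|^{-\mu}$, so Lemma \ref{L3} forces $K^+$ to have at least three points. On $K^+$ we have $q\geq0$ and hence $q=0$. A semidefinite form that vanishes on two independent vectors is zero. Now $q\geq0$ holds as well, and the same argument applies to $K^-$. This proves $(*)$.

\subsubsection{The interval $J$ is consistent}

If all convex combinations are indefinite, Lemma \ref{L2} gives (R) and therefore (iv). Otherwise $(*)$ gives (iv) directly, together with a relation $\sum_i\lambda_iq_{t_i}=0$. In this second case every $q_{t_i}$ vanishes on $K^+$. Three points determine a circle, so $q_{t_i}=\pm q_{t_1}$, and both signs must occur. Thus (R) can fail only if $q_t=-q_s$ for some $s,t$.

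\subsubsection{The interval $J$ is not consistent}

By (b) there is a largest consistent interval $[0,T_1]$, and $T_1<T$. In this subsection $F^\pm$ and $K^\pm$ refer to $[0,T_1]$. We show in three steps that all circles $\Sigma_r$, $r\in J$, pass through two common points. This implies (iv).

\emph{Step 1: there is $s<T_1$ with $q_{T_1}=-q_s$.} There are times $s_n<t_n$, with $t_n>T_1$, $t_n\to T_1$ and $s_n\to s\leq T_1$, at which the functions of one fixed sign disagree. By symmetry we take this sign to be minus. Suppose that $D^-_s$ meets $D_{T_1}^-$. On a small open subset of the intersection, (b) gives $F^-_{s_n}=F_s^-=F^-_{T_1}=F_{t_n}^-$ for large $n$, which is a contradiction. So these two discs are disjoint, and $s<T_1$.

Two disjoint discs are M\"obius equivalent either to $|\zeta|<1$ and $|\zeta|>\ell\geq1$, or to $\im\zeta<0$ and $\im\zeta>\ell\geq0$. In both cases a convex combination of the two defining forms is non-negative. It vanishes by $(*)$, and comparing determinants gives $q_{T_1}=-q_s$.

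We write $\Sigma=\Sigma_s=\Sigma_{T_1}$. Its two sides are $D_s^\pm=D_{T_1}^\mp$, and $K^\pm\subset\Sigma$. Since $q_r$ moves continuously from $q_s$ to $-q_s$, the circles $\Sigma_r$ with $r\leq T_1$ are not all equal. Their common part $K^+\cap K^-$ thus has at most two points.

\emph{Step 2: the circles $\Sigma_r$ with $r\leq T_1$ have two common points.} Fix $t=t_n$ with $n$ so large that $s_n<T_1$, and that for both signs $D_t^\pm$ meets $D^\pm_{T_1}$ and $F_t^\pm$ agrees with $F^\pm_{T_1}$. Put $I^\pm=\Sigma\cap D_t^\pm$. We call a sign $\epsilon$ \emph{singular} if $F_t^\epsilon$ does not agree with $F_s^\epsilon$.

The minus sign is singular. Indeed, $F^-_t$ differs from $F_{s_n}^-=F^-$ at some point off $\Sigma$. This point cannot lie in $D_{T_1}^-$, so it lies in $D_s^-$.

For any singular sign we have
\begin{equation}\label{arc}
\emptyset\neq I^\epsilon\subset K^{-\epsilon}.
\end{equation}
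The set $I^\epsilon$ is non-empty because $D_t^\epsilon$ meets both sides of $\Sigma$. Near a point of $I^\epsilon$ outside $K^{-\epsilon}$, both $F^\epsilon$ and $F_t^\epsilon$ would be holomorphic. They are equal on one side of $\Sigma$, so they would be equal on the other side too, and $\epsilon$ would not be singular.

Suppose now that the plus sign is not singular. Then $F_t^+$ continues $F^+$ across $I^+$. The complement of $I^+$ in $\Sigma$ is the closure of $I^-$, which lies in $K^+$ by (\ref{arc}). Hence $F^+$ is holomorphic outside $K^+\cap K^-$. Property (c) at the times $s$ and $T_1$ gives $|F^+|\leq\text{const}\,|q_s|^{-\mu}$, and so $F^+=0$ by Lemma \ref{L3}. This is a contradiction.

Both signs are therefore singular, and $I^\pm$ are complementary arcs of $\Sigma$. Their two end points lie on $\Sigma_t$ and, by (\ref{arc}), in $K^+\cap K^-$.

\emph{Step 3: these points lie on $\Sigma_r$ for all $r\in J$.} Let $v_*$ be one of the two points, and let $T_2\geq T_1$ be maximal such that $v_*\in\Sigma_r$ for all $r\leq T_2$. Suppose $T_2<T$. Then there are a time $r$ slightly above $T_2$ and a sign $\epsilon$ such that $v_*\in D_r^\epsilon$ and $F_r^\epsilon$ agrees with $F^\epsilon_{T_2}$. Fix a round disc $V\subset D_r^\epsilon$ containing $v_*$. For times $t'$ with $v_*\in\Sigma_{t'}$, consider the property
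\begin{equation}\label{germ}
F^\epsilon_{t'}=F^\epsilon_r\quad\text{on }D^\epsilon_{t'}\cap V .
\end{equation}
It holds for $t'=T_2$.

Placing $v_*$ at infinity turns all these $D_{t'}^\epsilon$ into half-planes. A non-empty intersection of two half-planes is unbounded and so meets $V$. By the identity theorem, (\ref{germ}) therefore passes between any two such times at which the discs overlap and the functions agree. It thus holds on all of $[0,T_2]$, in particular at $s$ and $T_1$, and it passes from $T_1$ to $t$. But $D_s^\epsilon\cap D_t^\epsilon$ also meets $V$, so $F_t^\epsilon$ agrees with $F^\epsilon_s$. This contradicts the fact that both signs are singular. Hence $T_2=T$.

We have proved (i)$\Rightarrow$(iv). We have also seen that under (i), either (R) holds or $q_t=-q_s$ for some $s,t\in J$. Together with (\ref{anti}) and (R)$\Rightarrow$(iv), this completes the proof of Theorem \ref{T2}.

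\subsection{The lifetime of the metric for constant coefficients}

For real constant coefficients the criterion can be evaluated explicitly. We put
\[
\kappa=\alpha-\beta,\qquad\nu^2=\omega^2-4\alpha\beta=AC+\kappa^2,\qquad\sigma(t)=\frac{\sin\nu t}{\nu},
\]
with $\sigma(t)=t$ for $\nu=0$. The spontaneously broken $\mathcal{PT}$-regime is $\nu^2<0$.

\begin{corollary}
Let $\omega,\alpha,\beta$ be real constants with $\alpha\neq\beta$. If $|\omega|>|\alpha+\beta|$, or if $\omega=\alpha+\beta=0$, there is a regular metric on every interval. In all other cases a metric exists on $[0,T]$ if and only if $T<T_*$, where $T_*$ is the smallest positive root of
\begin{equation}\label{life}
|\alpha-\beta|\,\frac{\sin\nu T_*}{\nu}=1 .
\end{equation}
\end{corollary}

To derive this we note that
\[
S(t)=\cos\nu t+\sigma(t)\begin{pmatrix}i\kappa&A\\-C&-i\kappa\end{pmatrix},
\]
so that (\ref{anti}) gives $\frac12\tr(q_s^{-1}q_t)=1-2\kappa^2\sigma(t-s)^2$. For $2\times2$ matrices of determinant $-1$ it follows that
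\begin{equation}\label{det}
-\det\sum_i\lambda_iq_{t_i}=1-2\kappa^2\sum_{i,k}\lambda_i\lambda_k\,\sigma(t_i-t_k)^2 .
\end{equation}
For $\nu\neq0$ the double sum equals $(1-m_c^2-m_s^2)/(2\nu^2)$, where $m_c$ and $m_s$ are the $\lambda$-weighted means of $\cos\nu(2t_i-T)$ and $\sin\nu(2t_i-T)$.

For real $\nu$ the double sum is therefore at most $1/(2\nu^2)$. If $|\omega|>|\alpha+\beta|$, then $AC>0$ and $\nu^2>\kappa^2$, so (\ref{det}) is positive and Lemma \ref{L2} applies for every $T$. If $A=C=0$, the solutions $(e^{i\kappa t},0)$ and $(0,e^{-i\kappa t})$ verify (iv) for every $T$.

In the remaining cases $\nu^2\leq\kappa^2$. The root $T_*$ exists, and $|\nu|T_*\leq\pi/2$ when $\nu$ is real. For $T\leq T_*$ the double sum is at most $\sigma(T)^2/2$. For real $\nu$ this follows from $m_c\geq\cos\nu T\geq0$. For imaginary $\nu$ it follows from $m_c\leq\cosh|\nu|T$ and $m_s^2\leq0$, and for $\nu=0$ by taking the limit. Hence (\ref{det}) is positive for $T<T_*$, and (R) holds.

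On the other hand, (\ref{det}) shows that $q_0+q_{T_*}$ is semidefinite. It is non-zero, since $S(T_*)$ is not purely imaginary unless $A=C=0$. It must vanish on one of the sets $K^\pm$ whenever $T\geq T_*$. That set then has at most one point, and (iv) fails. This proves the corollary.

The finite lifetime occurs throughout the broken regime with $\alpha\neq\beta$, and also in the part of the unbroken regime with $|\omega|\leq|\alpha+\beta|$ and $\omega\neq0$. For $A\neq0$ the formal Dyson map $\exp(-\kappa x^2/2A)$ of \cite{FT1} is defined at all times. However, once $T\geq T_*$ there is no non-zero state for which $\phi$ and $\rho\phi$ both remain continuous in $L^2$, for this or any other choice of $\rho$. Descriptions that give up one of these two requirements, for instance in a rigged Hilbert space \cite{FRR}, are not excluded.

\section{Two coupled modes without Gaussian solutions as target}

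We now prove Theorem \ref{T3}, first for $N=2$. We work in the Bargmann representation \cite{Bargmann}, in which states are entire functions on $\C^2$ with weight $\pi^{-2}e^{-|z|^2}$, $a_j^\dagger=z_j$ and $a_j=\partial_{z_j}$. The unit vectors
\begin{equation}\label{four}
e_1=(1,0),\qquad e_2=(0,1),\qquad e_{3,4}=\frac i{\sqrt2}(1,\pm1)\qquad\text{satisfy}\qquad\sum_je_je_j^T=0 .
\end{equation}
No Gaussian can therefore decay along all four real lines $\R e_j$. We construct an entire function that does, and then a Hamiltonian that tests these directions in turn.

\subsection{The initial state}

Let $r(w)=|w|\,|w_1w_2(w_1^2-w_2^2)|^{1/4}$. This function is continuous, plurisubharmonic and homogeneous of degree two, and it vanishes exactly on the complex lines $\C e_j$. Off these lines its complex Hessian is
\[
r\,\big(\partial\bar\partial\log|w|+\partial\log r\otimes\bar\partial\log r\big).
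\]
It is positive definite there, since the first term vanishes only in the radial direction and the second does not vanish in that direction.

Choose smooth functions $\vartheta_j$ on $\C P^1$ with disjoint supports and with $\vartheta_j=1$ near $\C e_j$. We set
\begin{equation}
u(w)=M\,r(w)-\sum_j\vartheta_j(w)\re\,(\bar e_j\cdot w)^2 .
\end{equation}
The sum is pluriharmonic in conic neighbourhoods of the four lines. Outside them its Hessian is bounded, while that of $r$ is bounded below by a positive constant. For large $M$ the function $u$ is thus plurisubharmonic away from the origin, and by continuity everywhere. It is homogeneous of degree two under real scalings, and $u(\pm e_j)=-1$.

We use the following theorem of H\"ormander \cite[Theorem 4.4.4]{Hormander}. If $\varphi$ is plurisubharmonic on $\C^n$ and $e^{-\varphi}$ is integrable near $w_0$, there is an entire function $F$ with $F(w_0)=1$ and $\int|F|^2e^{-\varphi}(1+|w|^2)^{-3n}<\infty$. We take $\varphi=2u$. On the unit ball around $w$, the function $u$ differs from $u(w)$ by $o(|w|^2)$. The mean value inequality then gives a non-zero entire function with
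\begin{equation}
|F(w)|\leq\text{const}\,\exp\big(u(w)+\tfrac18|w|^2\big).
\end{equation}

Next we introduce the real quadratic forms
\begin{equation}
\Phi^{(j)}(w)=-\tfrac12|w|^2+M'\operatorname{dist}(w,\R e_j)^2,\qquad\Phi^{(j)}(e_j)=-\tfrac12 .
\end{equation}
On the unit sphere we have $u\leq-3/4$ near $\pm e_j$. Hence $u+\frac14|w|^2\leq\Phi^{(j)}$ everywhere once $M'$ is large. The Hermitian part of $\Phi^{(j)}$ is positive definite for $M'>1$, because
\[
\operatorname{dist}(w,\R e_j)^2=|w|^2-\tfrac12|\bar e_j\cdot w|^2-\tfrac12\re\,(\bar e_j\cdot w)^2 .
\]

\subsection{Point transformation in Bargmann space}

Let $\Phi_t$, $0\leq t\leq1$, be a smooth path of convex combinations of $\frac12|w|^2$ and the four forms $\varepsilon\Phi^{(j)}$. We require that it equals $\frac12|w|^2$ near $t=0$ and passes through each $\varepsilon\Phi^{(j)}$. We write
\[
\Phi_t(w)=\tfrac12\,w^\dagger L_t^{-2}w-\re k_t(w),
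\]
with $L_t>0$ and $k_t$ a holomorphic quadratic form, and we put $F_0(w)=F(\sqrt\varepsilon\,w)$. For small $\varepsilon>0$ we have $L_t\geq1$ and
\begin{equation}\label{bounds}
\log|F_0|\leq\Phi_t-\tfrac\varepsilon8|w|^2+\text{const},\qquad|k_t|+\log|F_0|\leq\tfrac14|w|^2+\text{const}.
\end{equation}

The point transformation $(U_tf)(z)=e^{k_t(L_tz)}f(L_tz)$ satisfies $U_0=1$ and $i\partial_tU_t=H_1U_t$ for the quadratic Hamiltonian
\begin{equation}
H_1(t)=i\,\dot k_t(L_tz)+i\,(L_t^{-1}\dot L_tz)\cdot\partial_z .
\end{equation}
With $w=L_tz$ it obeys
\begin{equation}\label{weight}
|U_tf(z)|\,e^{-|z|^2/2}=|f(w)|\,e^{-\Phi_t(w)} .
\end{equation}
By (\ref{bounds}), the solution $\phi_1=U_tF_0$ is bounded by $\text{const}\;e^{(1/2-\varepsilon/8)|z|^2}$.

For the adjoint equation we pair $F_0$ with the image under $U_t^{-1}$ of the reproducing kernel $\mathcal E_z(w)=e^{\bar z\cdot w}$,
\begin{equation}
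\psi_1(z,t)=\langle U_t^{-1}\mathcal E_z|F_0\rangle=\pi^{-2}\int\exp\Big(z\cdot\overline{L_t^{-1}w}-\overline{k_t(w)}-|w|^2\Big)F_0(w)\,d^4w .
\end{equation}
The second bound in (\ref{bounds}) and $L_t\geq1$ give $|\psi_1|\leq\text{const}\;e^{|z|^2/3}$, and they justify differentiation under the integral. Multiplication of $\mathcal E_z$ by $w_j$ acts as $\partial_{\bar z_j}$, and $\partial_{w_j}$ acts as $\bar z_j$. The identity $\partial_tU_t^{-1}=iU_t^{-1}H_1$ therefore yields $i\partial_t\psi_1=H_1^\dagger\psi_1$, with $\psi_1(0)=F_0$.

Both $\phi_1$ and $\psi_1$, together with their derivatives, are bounded by $\text{const}\;e^{(1/2-\delta)|z|^2}$ for some $\delta>0$. They are thus smooth in the sense of section 2. Rescaling and shifting the time so that $J=[-1,1]$, we define
\begin{equation}
\big(H(t),\phi(t)\big)=\begin{cases}\big(H_1(t),\ \phi_1(t)\big),&t\geq0,\\[2pt]\big(-H_1(-t)^\dagger,\ \psi_1(-t)\big),&t\leq0 .\end{cases}
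\end{equation}
The coefficients of $H$ are smooth, as $H_1$ vanishes near $t=0$. The function $\phi$ is a smooth solution on $J$. Since $H(-t)=-H(t)^\dagger$, the function $\psi(t)=\phi(-t)$ is a smooth adjoint solution. Neither vanishes at any time, because $\langle\psi|\phi\rangle=\|F_0\|^2$.

\subsection{Metric operator and absence of Gaussians}

Every vector solution of (\ref{lin}) gives an invariant $Q\cdot p-P\cdot x$, and at each time these invariants exhaust the linear forms in $x$ and $p$. Acting on $\phi$ with products of a basis of them, we obtain a countable family of smooth solutions whose span at time $t$ contains all $z^m\partial_z^n\phi(t)$.

Suppose that $f$ is orthogonal to this span. By the growth bound on $\phi$, the function $(\zeta,\zeta')\mapsto\langle f|e^{\zeta\cdot z}\phi(z+\zeta',t)\rangle$ is entire, and all its Taylor coefficients vanish. So $f$ is orthogonal to every phase-space translate of $\phi(t)$. Irreducibility of the Schr\"odinger representation gives $f=0$. The same argument applies to $\psi$, and Lemma \ref{L1} provides a regular metric.

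Finally, suppose that (\ref{Ric}) has a solution with $\im Z\geq0$ on $J$. By (\ref{Gamma}) there is then a tempered solution proportional to $e^{ix\cdot Zx/2}$. Its Bargmann transform is a non-zero multiple of $e^{c_t(z)}$, where $c_t$ is a holomorphic quadratic form with $\re c_t\leq\frac12|z|^2$. For $t\geq0$ the TDSE is of first order in $z$, so $e^{c_t}$ is proportional to $U_te^{c_0}$. Equation (\ref{weight}) now gives $\re c_0\leq\Phi_t$ for all $t\in[0,1]$. With (\ref{four}) we reach the contradiction
\begin{equation}
0=\sum_j\re c_0(e_j)\leq\varepsilon\sum_j\Phi^{(j)}(e_j)=-2\varepsilon .
\end{equation}
A solution with $\im Z\leq0$ would give a Gaussian adjoint solution, which $t\to-t$ turns into the case just excluded. For $N>2$ we add modes on which $H$ acts trivially, place them in the vacuum, and restrict $c_0$ to the first two variables. This proves Theorem \ref{T3}.

\section{Conclusions}

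With a matrix-valued time, point transformations apply to every quadratic non-Hermitian Hamiltonian. Two Riccati solutions of opposite sign then determine an invariant, a bounded Dyson map and a metric. For the Swanson model we have shown that the method is complete. Whenever any metric exists, a regular one is obtained from point transformations, either directly or, when the classical propagator becomes purely imaginary, by superposing them. The existence problem is thereby reduced to the classical equations of motion, and for constant coefficients to the single equation (\ref{life}). In two or more dimensions Gaussian solutions no longer decide the question.

Several problems remain open. Our necessary condition does not cover complex linear terms, which change the growth of the first integrals $F_t^\pm$ near the boundary of the discs. We also have no necessary and sufficient condition for $N\geq2$. The construction in section 6 suggests that such a condition should involve plurisubharmonic functions in place of quadratic forms.

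\begin{thebibliography}{99}
\bibitem{DeWitt} B.~S. DeWitt, Point transformations in quantum mechanics, Phys. Rev. 85 (1952) 653.
\bibitem{Aldaya} V. Aldaya, F. Coss\'io, J. Guerrero and F.~F. L\'opez-Ruiz, The quantum Arnold transformation, arXiv:1010.5521.
\bibitem{ZR1} K. Zelaya and O. Rosas-Ortiz, Quantum nonstationary oscillators: invariants, dynamical algebras and coherent states via point transformations, Phys. Scr. 95 (2020) 064004.
\bibitem{GN} F. G\"ung\"or and J. Negro, A unified approach to the time-dependent quantum harmonic oscillator via point transformations and Lie symmetries, arXiv:2611.24446.
\bibitem{FT1} A. Fring and R. Tenney, Exactly solvable time-dependent non-Hermitian quantum systems from point transformations, arXiv:2105.01486.
\bibitem{LR} H.~R. Lewis and W.~B. Riesenfeld, J. Math. Phys. 10 (1969) 1458.
\bibitem{Swanson} M.~S. Swanson, Transition elements for a non-Hermitian quadratic Hamiltonian, J. Math. Phys. 45 (2004) 585.
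\bibitem{FT2} A. Fring and R. Tenney, Lewis-Riesenfeld invariants for PT-symmetrically coupled oscillators from two dimensional point transformations and Lie algebraic expansions, arXiv:2206.15191.
\bibitem{ZR2} K. Zelaya and O. Rosas-Ortiz, Exact solutions for time-dependent non-Hermitian oscillators: classical and quantum pictures, arXiv:2108.08958.
\bibitem{FM} A. Fring and M.~H.~Y. Moussa, The non-Hermitian Swanson model with a time-dependent metric, arXiv:1606.04807.
\bibitem{Maamache} M. Maamache, O.~K. Djeghiour, N. Mana and W. Koussa, Quantum evolution of the time-dependent non-Hermitian Hamiltonians: real phases, arXiv:1705.06341.
\bibitem{FR} A. Fring and M. Reboiro, Bounded Dyson maps and cavity-driven transitions in a time-dependent non-Hermitian spin-boson model, arXiv:2605.20019.
\bibitem{GKRS} E.-M. Graefe, H.~J. Korsch, A. Rush and R. Schubert, Classical and quantum dynamics in the (non-Hermitian) Swanson oscillator, arXiv:1409.6456.
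\bibitem{GS} E.-M. Graefe and R. Schubert, Complexified coherent states and quantum evolution with non-Hermitian Hamiltonians, arXiv:1111.1877.
\bibitem{LST} C. Lasser, R. Schubert and S. Troppmann, Non-Hermitian propagation of Hagedorn wavepackets, arXiv:1507.02858.
\bibitem{Mostafazadeh} A. Mostafazadeh, Pseudo-Hermitian representation of quantum mechanics, Int. J. Geom. Meth. Mod. Phys. 7 (2010) 1191.
\bibitem{Hardy} G.~H. Hardy, A theorem concerning Fourier transforms, J. London Math. Soc. 8 (1933) 227.
\bibitem{BDJ} A. Bonami, B. Demange and P. Jaming, Hermite functions and uncertainty principles for the Fourier and the windowed Fourier transforms, arXiv:math/0102111.
\bibitem{CGM} E. Cordero, G. Giacchi and E. Malinnikova, Hardy's uncertainty principle for the oscillator semigroup, with applications to quadratic evolutions, arXiv:2611.35231.
\bibitem{AV} A. Aleman and J. Viola, On weak and strong solution operators for evolution equations coming from quadratic operators, arXiv:1409.1262.
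\bibitem{Folland} G.~B. Folland, Harmonic Analysis in Phase Space, Princeton University Press, 1989.
\bibitem{FRR} V. Fern\'andez, R. Ram\'irez and M. Reboiro, Swanson Hamiltonian: non-PT-symmetry phase, arXiv:2108.01004.
\bibitem{Bargmann} V. Bargmann, On a Hilbert space of analytic functions and an associated integral transform, Comm. Pure Appl. Math. 14 (1961) 187.
\bibitem{Hormander} L. H\"ormander, An Introduction to Complex Analysis in Several Variables, 3rd edition, North-Holland, 1990.
\end{thebibliography}

\end{document}
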